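\documentclass[aps,prc,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Infinitely many oscillators in nonadditive statistics and an unfactorized transverse momentum spectrum for bosons and fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Power-law hadron spectra are often attributed to the Tsallis entropy, but the corresponding sum over the micro-states of an ideal gas diverges. Existing quantum distributions avoid this by a cut-off, by factorization, or by keeping a few oscillators. We sum over all modes and all multiplicities of an ideal Bose or Fermi gas of any mass. To do so, we assign to the $N$-particle states the entropic parameter given by $1/(1-q_N)=1/(1-q)+3(N-1)$, a rule of the type known for classical gases. We prove that an equilibrium state then exists exactly when $3/4<q<1$, and that it is unique. Its occupation numbers are given by a series that converges geometrically and uniformly in momentum. They fall as $\varepsilon^{-1/(1-q)}$ with an explicit coefficient and tend to the Bose-Einstein or Fermi-Dirac values as $q\to1$. The known single-oscillator distribution is a special case of the formula. We also show that no constant entropic parameter gives such a state, even if it is readjusted while a cut-off is removed.
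\end{abstract}

\maketitle

\section{Introduction}

Hadron yields in high-energy collisions decrease with transverse momentum roughly as a power. They are commonly fitted \cite{CW} with functions motivated by the Tsallis entropy \cite{Tsallis}. With linear mean values and an entropic parameter $0<q<1$, this entropy gives a micro-state of energy $E_i$ and multiplicity $N_i$ the probability
\begin{equation}
p_i=\left[1+\frac{1-q}{qT}\,(E_i-\mu N_i-\Lambda)\right]^{-\frac{1}{1-q}},
\label{old}
\end{equation}
where $\Lambda$ is fixed by normalization. A spectrum requires the sum of these weights over all states of the gas, and that sum is infinite. Aguiar and Kodama \cite{AK} found this for the classical relativistic gas (in a convention where power laws have $q>1$) and limited the multiplicity by an excluded volume. Parvan and Bhattacharyya \cite{PB} treated quantum gases by truncating a divergent series.

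Bhattacharyya, Rybczy\'nski, Wilk and W{\l}odarczyk \cite{BRWW} obtained a finite bosonic distribution by keeping one oscillator, and fitted pion and kaon spectra with $q\approx0.88$ and $q\approx0.85$. They stress that this amounts to a factorization approximation and leave the full sum open. Systems of $M$ oscillators lead to Barnes zeta functions \cite{Ishihara,BRW}. These converge only for $M<1/(1-q)$, which allows at most eight modes at $q=0.88$.

A way forward is suggested by work on classical gases. A joint power-law distribution of $N$ particles has fixed marginals only if its exponent grows linearly with $N$ \cite{Beck,WW,LM}; see in particular Eq.~(16) of Wilk and W{\l}odarczyk \cite{WW}. Naudts and Van der Straeten \cite{NV} studied grand canonical entropies in generalized thermostatistics and noted that, for the classical ideal gas, $q$ must approach 1 as $N$ grows. We borrow the idea of an $N$-dependent parameter from these works. For a massive quantum gas the $N$-particle partition function is not a power of the temperature, so the elementary integrals of the classical case are unavailable. We replace them by the estimate in Eq.~\eqref{key}, which is uniform in multiplicity and temperature. The outcome is the following.
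\begin{itemize}
\item The grand canonical Bose or Fermi gas, with every mode and every multiplicity retained, has a unique equilibrium state for $3/4<q<1$. This range is sharp and contains the values fitted in Ref.~\cite{BRWW}. No parameter is added.
\item Its exact occupation numbers are given by Eq.~\eqref{spd}, and its spectrum by Eq.~\eqref{spectrum}. For one oscillator they reduce to the result of Ref.~\cite{BRWW}. We know of no earlier power-law quantum spectrum obtained by maximizing a nonadditive entropy over all micro-states of the gas.
\item The high-momentum limit, the limit $q\to1$ and the convergence rate of the series are established with proofs.
\item The dependence of the entropic parameter on $N$ cannot be avoided. The form we use is the only one that gives all multiplicity classes the same power index.
\end{itemize}
Section II contains the derivations, and Section III applies them to transverse momentum spectra.

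\section{Mathematical model of the many-mode gas}

\subsection{Equilibrium probabilities}

Let $j=1,2,\dots$ label the single-particle modes, with energies $0\le\varepsilon_1\le\varepsilon_2\le\dots$. We assume that
\begin{equation}
\#\{j:\varepsilon_j\le x\}\sim\frac{Cx^d}{\Gamma(d+1)}\qquad(x\to\infty)
\label{weyl}
\end{equation}
for some $C,d>0$. Relativistic particles of any mass and degeneracy $g$ in a box of volume $V$ have $d=3$ and $C=gV/\pi^2$. We put $\eta=1$ for bosons and $\eta=-1$ for fermions, take $T>0$ and $\mu<\varepsilon_1$, and write $\omega_j=\varepsilon_j-\mu>0$.

A micro-state $i$ is a list of occupation numbers $n_j$, with $N_i=\sum_jn_j<\infty$ and $K_i=E_i-\mu N_i=\sum_jn_j\omega_j$. The states with $N_i=N$ form sector $N$. A sum over them is written $\sum_{i|N}$, and $P_N=\sum_{i|N}p_i$. All mean values are linear in the probabilities.

Sector $N$ is given the entropic parameter $q_N$, where
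\begin{equation}
s_N\equiv\frac{1}{1-q_N}=s+d(N-1),\qquad s\equiv\frac1{1-q},\qquad r_N\equiv s_N-1=\frac{q_N}{1-q_N}.
\label{qN}
\end{equation}
Unless stated otherwise we assume
\begin{equation}
\frac{d}{d+1}<q<1,
\label{range}
\end{equation}
so that $r_0>0$ and every $q_N$ lies in $(0,1)$. The sectors can be joined in two natural ways:
\begin{eqnarray}
S_{\rm I}&=&\sum_N\sum_{i|N}\frac{p_i^{q_N}-p_i}{1-q_N},\label{SI}\\
S_{\rm II}&=&\sum_NP_N\,(R_N-\ln P_N),\qquad R_N=\frac{1}{1-q_N}\ln\sum_{i|N}\left(\frac{p_i}{P_N}\right)^{q_N}.\label{SII}
\end{eqnarray}
Empty sectors contribute nothing. Scheme I is the direct extension of the entropy used in Ref.~\cite{BRWW}. Scheme II uses the logarithmic (R\'enyi) form of the Tsallis entropy in each sector, and we shall see that it gives $T$ a more direct meaning. In both schemes we minimize $\Omega=\langle K\rangle-TS$ over all probability distributions with finite $\langle K\rangle$.

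Below, $B$ and $\theta<1$ denote positive constants that are independent of $N$ and $j$ and may change from line to line. We need one estimate, which is proved independently in Sec.~II\,B: for every $\tau>0$,
\begin{equation}
W_N(\tau)\equiv\sum_{i|N}\left(1+\frac{K_i}{r_N\tau}\right)^{-r_N}\le B\theta^N.
\label{W}
\end{equation}
For a state in sector $N$ we abbreviate $v_i(u)=1+(K_i-u)/(r_NT)$.

\emph{Scheme I.} For $u\le0$ we have $v_i(u)^{-s_N}\le v_i(u)^{-r_N}\le v_i(0)^{-r_N}$. By Eq.~\eqref{W}, the function $F(u)=\sum_N\sum_{i|N}v_i(u)^{-s_N}$ is therefore finite and continuous for $u\le0$, and it vanishes as $u\to-\infty$. It is strictly increasing, and $F(0)>1$ because the vacuum alone contributes 1. Hence $F(\Lambda)=1$ has exactly one solution $\Lambda<0$. The distribution $p_i=v_i(\Lambda)^{-s_N}$ has $\langle K\rangle\le T\sum_Nr_NW_N(T)<\infty$, since $K_i\le r_NTv_i(\Lambda)$.

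For an arbitrary distribution, $\Omega-\Lambda-T=\sum_if_i(p_i)$ with
\begin{equation}
f_i(p)=T\left[r_Nv_i(\Lambda)\,p-s_N\,p^{q_N}\right].
\end{equation}
Each $f_i$ is strictly convex on $p\ge0$ and has its minimum at $p=v_i(\Lambda)^{-s_N}$. The minimum values $-Tv_i(\Lambda)^{-r_N}$ are summable. The distribution just constructed is thus the unique global minimizer of $\Omega$.

\emph{Scheme II.} For $u<r_NT+\min_{i|N}K_i$ define
\begin{equation}
G_N(u)=\sum_{i|N}v_i(u)^{-r_N},\qquad Q_N=\min_u\,e^{-u/T}G_N(u),\qquad \Xi=\sum_NQ_N .
\end{equation}
The series for $G_N$ and its derivative converge locally uniformly by Eq.~\eqref{W}. The function $e^{-u/T}G_N(u)$ is a sum of strictly convex terms and diverges at both ends of its domain, so it has a unique minimum point $\Lambda_N$. Its derivative vanishes there, which gives
\begin{equation}
\sum_{i|N}v_i(\Lambda_N)^{-s_N}=\sum_{i|N}v_i(\Lambda_N)^{-r_N}.
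\label{LamN}
\end{equation}
Let $Z_N(\beta)=\sum_{i|N}e^{-\beta K_i}$. The inequality $(1+x/r)^{-r}\ge e^{-x}$ and the trial value $u=0$ show that
\begin{equation}
Z_N(1/T)\le Q_N\le W_N(T).
\label{squeeze}
\end{equation}
In particular $Q_0=1$ and $1\le\Xi<\infty$.

Let $\pi_i=p_i/P_N$ be any distribution within sector $N$, with mean values $\langle\cdot\rangle_N$. H\"older's inequality gives
$\sum\pi_i^{q_N}=\sum(\pi_iv_i)^{q_N}(v_i^{-r_N})^{1-q_N}\le\langle v\rangle_N^{q_N}\,G_N^{1-q_N}$.
Hence, for every admissible $u$,
\begin{equation}
R_N\le r_N\ln\langle v(u)\rangle_N+\ln G_N(u)\le\frac{\langle K\rangle_N-u}{T}+\ln G_N(u).
\label{holder}
\end{equation}
Take $u=\Lambda_N$. The first inequality is an equality exactly for $\pi_i\propto v_i(\Lambda_N)^{-s_N}$, the usual canonical R\'enyi form \cite{ParvanBiro}. For this choice Eq.~\eqref{LamN} says that $\langle v\rangle_N=1$. Thus $\langle K\rangle_N=\Lambda_N$, and the second inequality is also an equality. Summing over sectors,
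\begin{equation}
\Omega\ge T\sum_NP_N\ln\frac{P_N}{Q_N}\ge-T\ln\Xi ,
\end{equation}
with equality exactly for these $\pi_i$ and $P_N=Q_N/\Xi$.

It remains to check that this minimizer has finite $\langle K\rangle=\sum_NP_N\Lambda_N$. It satisfies $R_N=\Lambda_N/T+\ln Q_N$. Equation~\eqref{holder}, with $2T$ in place of $T$ and $u=0$, gives $R_N\le\Lambda_N/(2T)+\ln W_N(2T)$. The state with one particle in each of the first $N$ modes gives $Q_N\ge e^{-N\omega_N/T}$. Therefore
\begin{equation}
0\le\Lambda_N\le2N\omega_N+2T\ln W_N(2T).
\label{Lambound}
\end{equation}
By Eq.~\eqref{weyl}, $\omega_N=O(N^{1/d})$. So $\Lambda_N$ grows at most as a power of $N$, and $\langle K\rangle$ is finite.

In both schemes the unique equilibrium state is thus
\begin{equation}
p_i=c_N\left[1+\frac{1-q_N}{q_NT}\,(E_i-\mu N-\Lambda_N)\right]^{-\frac{1}{1-q_N}},\qquad N=N_i .
\label{prob}
\end{equation}
In scheme I, $c_N=1$ and $\Lambda_N=\Lambda$. In scheme II, $c_N=e^{-\Lambda_N/T}/\Xi$. In either case $c_N\le1$, $P_N\le W_N(T)$, and $\Lambda_N$ is bounded above by a polynomial in $N$.

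\subsection{Nonadditive sums bounded through Boltzmann-Gibbs sums}

We use the Hilhorst transformation, as in Refs.~\cite{PB,BRWW}, but apply it to one sector at a time:
\begin{equation}
\left(1+\frac{x}{a}\right)^{-\alpha}=\frac{a^\alpha}{\Gamma(\alpha)}\int_0^\infty\beta^{\alpha-1}e^{-\beta(a+x)}\,\dd\beta,\qquad a,\ \alpha,\ a+x>0 .
\label{hil}
\end{equation}
The integrand is positive, so sums over states may be taken inside the integral.

Let $z(\beta)=\sum_je^{-\beta\omega_j}$. Equation~\eqref{weyl} implies $\beta^dz(\beta)\to C$ as $\beta\to0$. The Boltzmann-Gibbs partition functions have the generating function
\begin{equation}
\sum_Nx^NZ_N(\beta)=\prod_j\left(1-\eta xe^{-\beta\omega_j}\right)^{-\eta},
\label{gen}
\end{equation}
which is finite for $0\le x\le1$. We call its value at $x=1$ $Z_{\rm G}(\beta)$. Differentiating with respect to $\omega_j$, and then summing over $j$, yields the standard relations \cite{BF}
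\begin{eqnarray}
\sum_{i|N}n_je^{-\beta K_i}&=&\sum_{k=1}^N\eta^{k-1}e^{-k\beta\omega_j}Z_{N-k}(\beta),\label{occ}\\
NZ_N(\beta)&=&\sum_{k=1}^N\eta^{k-1}z(k\beta)Z_{N-k}(\beta),\qquad Z_0=1.\label{rec}
\end{eqnarray}
By induction on $N$, the $k$-th term of Eq.~\eqref{rec} is $O(\beta^{-d(N-k+1)})$ at small $\beta$, and
\begin{equation}
\lim_{\beta\to0}\beta^{dN}Z_N(\beta)=\frac{C^N}{N!}.
\label{smallbeta}
\end{equation}

To sum over $N$ we need a bound that is uniform in $N$. For each $b>0$ there is a constant $B_b$ such that
\begin{equation}
Z_N(\beta)\le B_b\left[e^{-Nb\omega_1/2}+2^N\left(\frac b\beta\right)^{dN}\right]\qquad\text{for all }N\ge0,\ \beta>0.
\label{key}
\end{equation}
For $\beta\ge b$ this follows from $K_i\ge N\omega_1$, which gives $Z_N(\beta)\le Z_N(b)\le e^{-Nb\omega_1/2}Z_{\rm G}(b/2)$. For $\beta<b$, choose $x=\frac12(\beta/b)^d$ in Eq.~\eqref{gen}. Since $-\eta\ln(1-\eta t)\le2t$ for $0\le t\le\frac12$,
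\begin{equation}
x^NZ_N(\beta)\le e^{2xz(\beta)}=\exp\left[b^{-d}\beta^dz(\beta)\right].
\end{equation}
The right side is bounded on $0<\beta<b$, which proves Eq.~\eqref{key}.

Now apply Eq.~\eqref{hil} with $a=r_N\tau$ and $\alpha=r_N=r_0+dN$, and insert Eq.~\eqref{key}:
\begin{equation}
W_N(\tau)\le B_b\left[e^{-Nb\omega_1/2}+2^N(b\,r_N\tau)^{dN}\frac{\Gamma(r_0)}{\Gamma(r_N)}\right].
\end{equation}
The integral converges at $\beta=0$ because $r_0>0$. Stirling's inequality $\Gamma(r)\ge\sqrt{2\pi}\,r^{r-1/2}e^{-r}$ gives $r_N^{dN}/\Gamma(r_N)\le r_N^{1/2-r_0}e^{r_0+dN}$. We are free to choose $b$ so that $(eb\tau)^d=1/4$. The second term is then at most $2^{-N}$ times a polynomial in $N$, and Eq.~\eqref{W} follows.

The same argument controls a single mode. Removing one particle from mode $j$ shows that $\sum_{i|N}n_je^{-\beta K_i}\le Ne^{-\beta\omega_j}Z_{N-1}(\beta)$. Use Eq.~\eqref{hil} with $a=r_N\tau$ and $\alpha=s_N$, together with Eq.~\eqref{key}. The two resulting integrals contain the factors $(1+\omega_j/a)^{-s_N}$ and $(1+\omega_j/a)^{-s}$, and both are at most $(a/\omega_j)^s$. With the same $b$ we obtain, for $N\ge1$,
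\begin{eqnarray}
\omega_j^{\,s}\sum_{i|N}n_j\left(1+\frac{K_i}{r_N\tau}\right)^{-s_N}
&\le&B_bN(r_N\tau)^s\left[e^{-(N-1)b\omega_1/2}+2^{N-1}(b\,r_N\tau)^{d(N-1)}\frac{\Gamma(s)}{\Gamma(s_N)}\right]\nonumber\\
&\le&B\theta^N .
\label{modebound}
\end{eqnarray}

\subsection{Calculating the exact single-particle distributions}

Let $n_j^{(N)}=\sum_{i|N}n_jp_i\ge0$ be the contribution of sector $N$ to the mean occupation number. Equations~\eqref{prob}, \eqref{hil} and \eqref{occ} give
\begin{equation}
\langle n_j\rangle=\sum_{N=1}^\infty n_j^{(N)},\qquad
n_j^{(N)}=c_N\frac{(r_NT)^{s_N}}{\Gamma(s_N)}\int_0^\infty\dd\beta\,\beta^{s_N-1}e^{-\beta(r_NT-\Lambda_N)}\sum_{k=1}^N\eta^{k-1}e^{-k\beta\omega_j}Z_{N-k}(\beta).
\label{spd}
\end{equation}
The functions $Z_N$ follow from $z$ by Eq.~\eqref{rec}. The sums that determine $c_N$ and $\Lambda_N$ are also one-dimensional integrals:
\begin{equation}
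\sum_{i|N}v_i(u)^{-\alpha}=\frac{(r_NT)^\alpha}{\Gamma(\alpha)}\int_0^\infty\dd\beta\,\beta^{\alpha-1}e^{-\beta(r_NT-u)}Z_N(\beta),\qquad\alpha=r_N,\ s_N .
\label{norm}
\end{equation}

The terms of Eq.~\eqref{spd} satisfy
\begin{equation}
0\le n_j^{(N)}\le B\,\theta^N\omega_j^{-s}\qquad\text{for all }N\text{ and }j .
\label{uniform}
\end{equation}
To see this, suppose first that $\omega_j\ge2\Lambda_N$. Every state with $n_j\ge1$ then has $K_i-\Lambda_N\ge K_i/2$, so Eq.~\eqref{modebound} applies with $\tau=2T$. If instead $\omega_j<2\Lambda_N$, then $\omega_j^sn_j^{(N)}\le(2\Lambda_N)^sNP_N$. This is at most $B\theta^N$ by Eqs.~\eqref{W} and \eqref{Lambound}.

\subsection{Single-particle distributions: limiting cases}

\emph{High energy.} Fix $N$ and put $\beta=t/\omega_j$ in the $k$-th term of Eq.~\eqref{spd}. With $\kappa=s_N-d(N-k)=s+d(k-1)$, Eq.~\eqref{smallbeta} gives
\begin{equation}
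\lim_{j\to\infty}\omega_j^{\kappa}\int_0^\infty\dd\beta\,\beta^{s_N-1}e^{-\beta(r_NT-\Lambda_N+k\omega_j)}Z_{N-k}(\beta)=\frac{C^{N-k}}{(N-k)!}\,\frac{\Gamma(\kappa)}{k^\kappa}.
\label{sector}
\end{equation}
The limit may be taken inside the integral. Indeed, by Eq.~\eqref{key} the rescaled integrand is bounded for large $j$ by a constant times $(t^{s_N-1}+t^{\kappa-1})e^{-t/2}$. Only $k=1$ contributes at order $\omega_j^{-s}$. Equation~\eqref{uniform} lets us take the limit inside the sum over $N$, and so
\begin{equation}
\lim_{j\to\infty}\varepsilon_j^{\frac{1}{1-q}}\langle n_j\rangle=\Gamma(s)\sum_{N=1}^\infty c_N\frac{(r_NT)^{s_N}}{\Gamma(s_N)}\frac{C^{N-1}}{(N-1)!}\ \in(0,\infty).
\label{tail}
\end{equation}
The full gas has the same power index $1/(1-q)$ as the single oscillator of Ref.~\cite{BRWW}, for every mass and both statistics.

The positive sequence $\omega_j^s\langle n_j\rangle$ has a positive limit, so it is bounded away from zero. By Eq.~\eqref{uniform}, stopping the series in Eq.~\eqref{spd} at $N=L$ therefore causes a \emph{relative} error of at most $B\theta^L$ at all momenta.

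\emph{The limit $q\to1$.} For $x\ge0$, $(1+x/r)^{-r}$ decreases to $e^{-x}$ as $r$ grows. Each term of $W_N$ thus decreases with $q$, and Eq.~\eqref{W} at one value of $q$ supplies a dominating series for all larger values.

In scheme I this gives $F(u)\to e^{u/T}Z_{\rm G}(1/T)$ for each $u\le0$. By monotonicity, $\Lambda\to-T\ln Z_{\rm G}(1/T)$. In scheme II, Eq.~\eqref{squeeze} gives $\Xi\to Z_{\rm G}(1/T)$, and each $\Lambda_N$ stays bounded by Eq.~\eqref{Lambound}. In both cases Eq.~\eqref{prob} tends to $e^{-K_i/T}/Z_{\rm G}(1/T)$ for every state. The limit is normalized, so the convergence holds in total variation (Scheff\'e's lemma). Since $n_j\le N$ and $P_N\le B\theta^N$ uniformly, the mean values converge as well:
\begin{equation}
\lim_{q\to1}\langle n_j\rangle=\frac{1}{e^{(\varepsilon_j-\mu)/T}-\eta}.
\end{equation}

\emph{One oscillator.} For a single mode the number of levels does not grow with energy. This is the case $d=0$ of Eq.~\eqref{qN}, for which $q_N=q$ and $S_{\rm I}$ is the ordinary Tsallis entropy. For a boson with $\mu=0$ we have $Z_N=e^{-N\beta\varepsilon}$, and the $N$ terms of the inner sum in Eq.~\eqref{spd} are equal. For $q>1/2$ this gives
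\begin{equation}
\langle n\rangle=\sum_{N=1}^\infty N\left[1+\frac{N\varepsilon-\Lambda}{(s-1)T}\right]^{-s}
=\left[\frac{(s-1)T}{\varepsilon}\right]^s\left[\zeta(s-1,a)-a\,\zeta(s,a)\right],\qquad a=\frac{(s-1)T-\Lambda}{\varepsilon},
\end{equation}
where $\zeta$ is the Hurwitz zeta function. This is Eq.~(15) of Ref.~\cite{BRWW}.

\subsection{The entropic parameter: some observations}

We return to $d>0$ and ask how much freedom there is in Eqs.~\eqref{qN} and \eqref{range}.

\emph{The range of $q$ is sharp.} Allow arbitrary parameters $q_N$, and suppose that $0<q_N\le dN/(dN+1)$ for some $N\ge1$. Put $x_i=1+K_i/T$. By Eqs.~\eqref{hil} and \eqref{smallbeta},
\begin{equation}
\sum_{i|N}x_i^{-dN}=\infty .
\label{div}
\end{equation}
Choose a finite set of states in sector $N$ on which this sum has a large value $D$. Give them the probabilities $x_i^{-dN-1}/D$, and add the remaining probability to a lowest state of the sector. Then $\langle K\rangle\le T+N\omega_N$, while $\sum_ip_i^{q_N}\ge D^{1-q_N}$. Letting $D\to\infty$ shows that $\Omega$ is unbounded below in both schemes.

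Equilibrium therefore requires $q_N>dN/(dN+1)$ for all $N\ge1$. This is the quantum, variational counterpart of the convergence condition of Ref.~\cite{AK}. The case $N=1$ shows that Eq.~\eqref{range} cannot be relaxed. Large $N$ excludes every constant parameter below 1.

\emph{Removing a cut-off does not rescue a constant parameter.} Consider a sequence of distributions of the form \eqref{old}, each restricted to a subset of the micro-states. On its subset the $l$-th one is proportional to $[1+(E_i-\mu_lN_i)/a_l]^{-\sigma_l}$, with arbitrary $a_l>0$, $\sigma_l>1$ and $\mu_l<\varepsilon_1$. Assume that each state is retained for all large $l$, and that the sequence converges state by state to a probability distribution $p$. We claim that $p$ is either a Boltzmann-Gibbs distribution or leaves every mode above the lowest level empty.

The vacuum is the most probable state, so $p_{\rm vac}>0$. Write the weights as $(1+X_i/\sigma_l)^{-\sigma_l}$, where $X_i=\alpha_l(E_i-\varepsilon_1N_i)+\gamma_lN_i$ and $\alpha_l,\gamma_l>0$. Pass to a subsequence along which $\sigma_l$, $\alpha_l$ and $\gamma_l$ have limits, possibly infinite. The weights are at most $1/(1+X_i)$. Hence, if $\alpha_l$ or $\gamma_l$ diverges, every state with a particle above the lowest level has $p_i=0$. If both limits are finite and $\sigma_l\to\sigma<\infty$, then $p_i/p_{\rm vac}=(1+X_i/\sigma)^{-\sigma}$. By Eq.~\eqref{div} this is not summable in any sector with $dN\ge\sigma$, a contradiction. In the remaining case $\sigma_l\to\infty$ and $p_i/p_{\rm vac}=e^{-X_i}$, which proves the claim.

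\emph{A common power index fixes the rule.} For any $s_N>dN+1$, the calculation in Eq.~\eqref{sector} shows that the occupation numbers in sector $N$ fall with exponent $s_N-d(N-1)$. This equals $s$ for all $N\ge1$ if and only if Eq.~\eqref{qN} holds for these $N$. Using the same rule for the vacuum is a convention.

\section{Results and discussion}

Set $d=3$ and $\varepsilon=m_{\rm T}\cosh y$, where $m_{\rm T}=\sqrt{p_{\rm T}^2+m^2}$ and $y$ is the rapidity. Multiplying Eq.~\eqref{spd} by the usual density of modes, $gV\dd^3p/(2\pi)^3$, gives
\begin{eqnarray}
\frac{\dd^2N}{\dd p_{\rm T}\dd y}&=&\frac{gV}{(2\pi)^2}\,p_{\rm T}m_{\rm T}\cosh y\,\sum_{N=1}^\infty c_N\frac{(r_NT)^{s_N}}{\Gamma(s_N)}\nonumber\\
&&\times\int_0^\infty\dd\beta\,\beta^{s_N-1}e^{-\beta(r_NT-\Lambda_N)}\sum_{k=1}^N\eta^{k-1}e^{-k\beta(m_{\rm T}\cosh y-\mu)}Z_{N-k}(\beta),
\label{spectrum}
\end{eqnarray}
with $s_N=r_N+1=1/(1-q)+3(N-1)$ and $3/4<q<1$. This spectrum is our principal result. At $\mu=0$ it has the same parameters $q$, $T$ and $V$ as the single-oscillator spectrum. By Eq.~\eqref{tail}, it falls as $p_{\rm T}^{\,2-1/(1-q)}$ at fixed rapidity. The series can be summed to any accuracy, whereas the series of Ref.~\cite{PB} must be stopped near its smallest term.

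Section II used the discrete levels of the box. For the rest of this section we also make the customary continuum approximation inside $z$, that is, $z(\beta)=gVm^2e^{\beta\mu}K_2(\beta m)/(2\pi^2\beta)$ with $K_2$ the modified Bessel function. We do not estimate the error of this replacement.

For $m=0$ we have $z=Ce^{\beta\mu}/\beta^3$, and all the integrals are elementary. Equation~\eqref{rec} gives $Z_N=e^{N\beta\mu}\sum_lh_{N,l}(C/\beta^3)^l$, where $h_{0,l}=\delta_{l0}$, $h_{N,l}=0$ for $l<0$, and
\begin{equation}
Nh_{N,l}=\sum_{k=1}^N\frac{\eta^{k-1}}{k^3}\,h_{N-k,l-1}.
\end{equation}
With $a_N=r_NT-\Lambda_N-\mu N$, each multiplicity then contributes a finite sum of power laws:
\begin{equation}
\langle n(\varepsilon)\rangle=\sum_{N=1}^\infty c_N\frac{(r_NT)^{s_N}}{\Gamma(s_N)}\sum_{k=1}^N\sum_{l=0}^{N-k}\eta^{k-1}h_{N-k,l}\,C^l\,\frac{\Gamma(s_N-3l)}{(a_N+k\varepsilon)^{s_N-3l}} .
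\label{massless}
\end{equation}

Classical statistics corresponds to $Z_N=z^N/N!$, so only $k=1$, $l=N-1$ remains, and every term of Eq.~\eqref{massless} has exponent $s$. In scheme II, Eq.~\eqref{norm} gives $e^{-u/T}G_N(u)\propto e^{a/T}a^{-r_0}$ with $a=r_NT-u-\mu N$. The minimum lies at $a_N=r_0T$ for every $N$. The whole series therefore reduces to one term,
\begin{equation}
\langle n(\varepsilon)\rangle=\frac{\langle N\rangle\,\Gamma(s)}{C(r_0T)^3\,\Gamma(s-3)}\left(1+\frac{1-q}{4q-3}\,\frac{\varepsilon}{T}\right)^{-\frac1{1-q}},\qquad
P_N\propto\frac{(CT^3e^{\mu/T})^N}{N!}\,\frac{r_N^{\,r_N}e^{-r_N}}{\Gamma(r_N)} .
\label{classical}
\end{equation}
This is the shape of the phenomenological distribution \cite{CW}, as the fixed-$N$ marginals of Refs.~\cite{WW,LM} lead one to expect. Equation~\eqref{spectrum} supplies its mass and quantum corrections to all orders.

This example also separates the two schemes. In scheme II the mean energy per particle is exactly $3T$. The multiplicity distribution differs from the Boltzmann-Gibbs Poisson law only by a factor that grows as $\sqrt N$. In scheme I, Eq.~\eqref{norm} gives instead
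\begin{equation}
P_N=\frac{(CT^3)^N}{N!}\,\frac{\Gamma(s_0)\,r_N^{\,r_N}}{\Gamma(r_N)}\left(\frac{T}{a_N}\right)^{s_0}.
\end{equation}
By Stirling's formula, the condition $P_N\le1$ at $N\approx e^3CT^3$ forces $-\Lambda$ to grow exponentially with $V$. In scheme I, therefore, $T$ is only a Lagrange multiplier and can lie far below the inverse slope of the spectrum. Scheme II is the better choice for extracting a temperature.

Three limitations should be kept in mind. First, the entropy is not the constant-$q$ one, for which Sec.~II\,E shows that no equilibrium exists. Second, Eq.~\eqref{tail} and the constants in our bounds refer to a fixed volume, and we have not determined how the onset of the power law depends on $V$. Third, we have made no fits. The values of $q$ found in Ref.~\cite{BRWW} are admissible and give the same asymptotic index here, but all parameters would have to be refitted.

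\section{Summary, outlook, and conclusion}

We have extended the single-oscillator nonadditive spectrum to the complete ideal Bose and Fermi gases, with arbitrary mass and any chemical potential below the lowest level. With the entropic parameter depending on multiplicity as in Eq.~\eqref{qN}, the thermodynamic potential of the relativistic gas has a unique minimizer for $3/4<q<1$ and is unbounded below for $0<q\le3/4$. The occupation numbers involve neither factorization nor a cut-off. They have an exact power-law asymptote and the correct Boltzmann-Gibbs limit.

Equation~\eqref{prob} is a joint distribution of all occupation numbers. It therefore determines multiplicity distributions and momentum correlations with the same parameters as the spectrum. A combined comparison of these observables with data would test the model more strictly than a fit to spectra alone. Degenerate fermions and the large-volume limit remain to be studied.

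\begin{thebibliography}{99}
\bibitem{CW} J. Cleymans and D. Worku, Eur. Phys. J. A {\bf 48}, 160 (2012).
\bibitem{Tsallis} C. Tsallis, J. Stat. Phys. {\bf 52}, 479 (1988).
\bibitem{AK} C. E. Aguiar and T. Kodama, Physica A {\bf 320}, 371 (2003), arXiv:cond-mat/0207274.
\bibitem{PB} A. S. Parvan and T. Bhattacharyya, Eur. Phys. J. A {\bf 56}, 72 (2020), arXiv:1903.06118.
\bibitem{BRWW} T. Bhattacharyya, M. Rybczy\'nski, G. Wilk, and Z. W{\l}odarczyk, Phys. Lett. B {\bf 867}, 139588 (2025), arXiv:2412.09234.
\bibitem{Ishihara} M. Ishihara, Eur. Phys. J. Plus {\bf 139}, 1004 (2024), arXiv:2406.00306; see also arXiv:2507.15258.
\bibitem{BRW} T. Bhattacharyya, M. Rybczy\'nski, and Z. W{\l}odarczyk, arXiv:2610.27955.
\bibitem{Beck} C. Beck, Phys. Rev. Lett. {\bf 87}, 180601 (2001).
\bibitem{WW} G. Wilk and Z. W{\l}odarczyk, Physica A {\bf 376}, 279 (2007), arXiv:cond-mat/0603157.
\bibitem{LM} G. Livadiotis and D. J. McComas, Astrophys. J. {\bf 741}, 88 (2011).
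\bibitem{NV} J. Naudts and E. Van der Straeten, \emph{Grand canonical ensemble in generalized thermostatistics}, arXiv:cond-mat/0406050.
\bibitem{ParvanBiro} A. S. Parvan and T. S. Bir\'o, \emph{R\'enyi statistics in equilibrium statistical mechanics}, arXiv:0910.3062.
\bibitem{BF} P. Borrmann and G. Franke, J. Chem. Phys. {\bf 98}, 2484 (1993); for a survey see F. Philippe, J. Arnaud, and L. Chusseau, arXiv:math-ph/0211029.
\end{thebibliography}

\end{document}
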